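\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\N}{{\cal N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{{\rm Aut}\,}

\begin{document}

\title{\bf How Rare is SUSY?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random samples suggest that about one third of the tachyon-free heterotic landscape is supersymmetric. In this paper, we dispense with sampling and sum over all four-dimensional heterotic strings built from complex free fermions with the triplet supercurrent, allowing boundary conditions of any order. Each model is weighted by the inverse order of its symmetry group, so that the sums follow from Siegel's formula with rigorous error bounds. We find that a fraction $216\cdot2^{-42}\approx4.9\times10^{-11}$ of this landscape is supersymmetric, while between $15\%$ and $46\%$ of it is tachyon-free. Supersymmetry therefore occupies between $1.0\times10^{-10}$ and $3.1\times10^{-10}$ of the tachyon-free landscape. We also find that each unit of rank in a prescribed gauge group multiplies the probability of supersymmetry by four. Even so, fewer than $0.16\%$ of the tachyon-free $SU(5)$ models are supersymmetric. Independently of any weighting, we show that there are more than $10^{21}$ inequivalent models with neither supersymmetry nor tachyons.
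\end{abstract}

\section{Introduction}

Supersymmetry (SUSY) is usually brought into a theory in order to make that theory natural. But one may turn the tables and ask whether SUSY is common among the consistent possibilities. Field theory cannot say, since it offers no definite list of possibilities. String theory does offer one, and Douglas~\cite{Douglas} proposed that such questions be studied by counting its vacua.

Dienes, Lennek, S\'en\'echal and Wasnik~\cite{DLSW,DLSW1} did this for four-dimensional heterotic strings made of complex free fermions. From about $10^7$ random models, corrected for sampling bias~\cite{Prob}, they estimated that $31.5\%$ of the tachyon-free landscape is supersymmetric. They also found that large gauge groups favor SUSY while the Standard-Model factors do not, so that the landscape would prefer either a non-supersymmetric Standard Model or a SUSY GUT. Later surveys have been systematic within special families~\cite{Moore}, or have reached $10^9$ models for fixed basis vectors~\cite{Detraux}. But how much of the landscape has any survey seen?

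Even this has been unclear. Lerche, L\"ust and Schellekens~\cite{LLS} used the mass formula for self-dual lattices to show that the landscape is finite. Beye~\cite{Beye} classified the possible right-moving lattices and computed masses for some of the left-moving ones, obtaining about $10^{10}$ as a lower bound on the number of $\N{=}1$ models. Schellekens~\cite{Big} estimated the number of models with the triplet supercurrent to lie between $10^5$ and $10^{35}$. He also raised the possibility of extending King's mass formula for lattices with given roots~\cite{King} to lattices containing the constraint vectors of worldsheet supersymmetry.

We shall carry out a calculation of this kind. Constraint vectors, gravitini, tachyons and gauge bosons are all lattice vectors, and Siegel's formula gives the total weight of the models containing any prescribed set of them. We can therefore ask: {\it if every model is included, what fraction is supersymmetric, and how does this fraction depend on the gauge group?} To our knowledge, these fractions have not been determined before.

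Our ensemble differs from that of Ref.~\cite{DLSW} in two ways. First, their sample uses only periodic and antiperiodic fermions and always contains a superpartner sector~\cite{DLSW1}, whereas we impose neither restriction. Second, they count each gauge group and massless spectrum once, whereas we weight each model by the inverse order of its symmetry group. We return to this second point in Sect.~4.

\section{Our Study: the Complete Rank-22 Landscape}

\subsection{The models}

We use the bosonized form of the free-fermionic construction~\cite{ff,LLS,LSW}. The nine internal right-moving complex fermions form three triplets. The supercurrent carries the charges $(\pm1,\pm1,\pm1)$ in each triplet, and these {\it constraint vectors}\/ generate a lattice $C=C_1\oplus C_2\oplus C_3\subset\R^9$. Each $C_i$ consists of the integer vectors whose three entries have equal parity, and has determinant $16$. Let
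\begin{equation}
R_0=\{\hbox{vectors of even norm in }\Z^5\oplus C\},\qquad \det R_0=2^{14}.
\end{equation}
The roots of $R_0$ form the spacetime lattice $D_5$. Here ``norm'' means squared length.

We write charge vectors as $(x;y,t)\in\R^{22}\oplus\R^5\oplus\R^9$, with norm $x^2-y^2-t^2$. A {\it model}\/ is an even self-dual lattice $\Lambda$ in this space which contains $(0;R_0)$, taken up to $O(22)$ rotations of $x$. Every complex-fermion model with this supercurrent gives such a lattice, whatever its basis vectors. Conversely, by Witt's cancellation theorem, the charges of any such lattice are rational in a suitable orthonormal frame, as they are for fermions with rational twists.

Let $v=(1,0,0,0,0)$ and $s=\frac12(1,1,1,1,1)$. We need three standard facts about the spectrum~\cite{LSW}.
\begin{itemize}
\item Gravitini are vectors $(0;s,t)\in\Lambda$ with $t^2=3/4$. Their number is $\N=0,1,2$ or $4$, according as $D_5$ is extended by no spinors or to $E_6$, $E_7$ or $E_8$.
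\item Tachyons are vectors $(x;v,t)\in\Lambda$ with $t^2<1$ and $x^2=1+t^2$.
\item The roots of the rank-22 gauge group are the vectors $(x;0,0)\in\Lambda$ with $x^2=2$.
\end{itemize}

All of these must have integer products with $R_0$. For a tachyon this means $t\in C^*$, where $C_i^*$ consists of the vectors $\frac12(a,b,c)$ with integer $a,b,c$ of even sum. Thus either $t=0$, or $t$ is one of the $36$ vectors obtained by permuting $(\pm\frac12,\pm\frac12,0)$ within one triplet. For a gravitino, $w=2t$ must have odd product with every constraint vector, so its part in each triplet is an integer vector of odd sum. Since $w^2=3$, there are $6^3=216$ candidates,
\begin{equation}
\gamma_w=(0;s,w/2),\qquad w=(f_1,f_2,f_3),
\end{equation}
where each $f_i$ is plus or minus a coordinate vector. A gravitino excludes all tachyons, since integrality would make $t\cdot w$ odd while $|t\cdot w|\le\frac12$.

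Two extensions of $R_0$ will be important:
\begin{equation}
R_1=R_0+\Z\,(0;v,w),\qquad R_S=R_0+\Z\,\gamma_w .
\end{equation}
These contain $R_0$ with index $2$ and $4$ respectively, and $R_1\subset R_S$. There are $27$ lattices $R_1$, since the signs of the $f_i$ do not affect them.

\subsection{Summing over models}

We give each model the weight $1/|\Aut\Lambda|$, where $\Aut\Lambda\subset O(22)$ is the finite group preserving $\Lambda$. This is the usual weight for ensembles of lattice conformal field theories~\cite{MW}. All probabilities and averages refer to it.

Let $T\supset R_0$ be a non-degenerate even lattice of rank $36-m$ whose additional directions are positive. Define
\begin{equation}
M(T)=\sum_\Lambda\frac{\#\{\hbox{embeddings of $T$ in $\Lambda$ which fix $R_0$}\}}{|\Aut\Lambda|}.
\end{equation}
Let $M^*(T)$ be the same sum over {\it primitive}\/ embeddings, those for which $\Lambda$ has no further vectors in the span of $T$. The weight of the whole landscape is $M(R_0)$.

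For each prime $p$, the space $T/pT$ carries the quadratic form $q(z)=z^2/2$. Let $d_p$ be the dimension of its radical, which consists of the vectors that are orthogonal to everything and have $q=0$. Put $a_p=m-d_p$. Let $\epsilon_p=0$ if $a_p$ is odd, and otherwise let $\epsilon_p=+1$ or $-1$ according as the quotient by the radical is split or not. Finally, let $\sigma_j=2\pi^{j/2}/\Gamma(j/2)$. Our basic formula is
\begin{gather}
M^*(T)=U(T)\,b(T),\qquad
U(T)=\frac{2\prod_{i\ge1}\zeta(2i)}{\sigma_1\cdots\sigma_m}\,|\det T|^{(m-1)/2},\label{mass}\\
b(T)=\prod_p b_p,\qquad
b_p=(1+\epsilon_p\,p^{-a_p/2})\prod_{i>a_p/2}(1-p^{-2i}).\label{bp}
\end{gather}

This is a form of Siegel's theorem. By Nikulin's gluing theorem~\cite{Nikulin}, a primitive embedding amounts to a positive-definite even lattice of rank $m$ together with an anti-isometry between its discriminant form and that of $T$. We may therefore replace $T$ by a positive-definite even lattice with the same discriminant form and some rank $n$, where $2\ell=n+m$ is divisible by eight. This leaves $|\det T|$, $a_p$ and $\epsilon_p$ unchanged. Siegel's theorem~\cite{Siegel,Kitaoka} states that the weighted number of its primitive embeddings in even self-dual lattices of rank $2\ell$ is
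\begin{equation}
\frac{2\zeta(\ell)\prod_{i=1}^{\ell-1}\zeta(2i)}{\sigma_1\cdots\sigma_m}\,(\det T)^{(m-1)/2}\prod_p\delta_p .
\end{equation}
Here $\delta_p$ is $p^{n(n+1)/2-2\ell n}$ times the number of injective isometries from $T/pT$ into the split space of dimension $2\ell$ over $\mathbb F_p$. For every $p$, including $p=2$, it equals~\cite{Kitaoka}
\begin{equation}
\delta_p=(1-p^{-\ell})(1+\epsilon_p\,p^{-a_p/2})\prod_{a_p/2<i<\ell}(1-p^{-2i}).
\end{equation}
Combining the Euler products gives Eqs.~(\ref{mass}) and (\ref{bp}). As a check, the same formula gives $2^{11}\sigma_{24}/\zeta(12)=65520/691$ for the mean number of roots of a Niemeier lattice, which is the known value.

\subsection{Controlling the errors}

Every embedding of $T$ extends to a primitive embedding of a unique even lattice $T'\supset T$ of finite index. Hence
\begin{equation}
M(T)=U(T)\,B(T),\qquad B=\prod_pB_p,\qquad B_p=\sum_{T'}[T':T]^{1-m}\,b_p(T'),
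\end{equation}
where the last sum runs over indices which are powers of $p$. We now show that $b$ and $B$ are close to one.

Let $\rho_p$ be the dimension of the kernel of the inner product on $T/pT$, which is also the number of generators of the $p$-part of $T^*/T$. Put $e_p=m-\rho_p$. For odd $p$ we have $a_p=e_p$. The number $e_2$ is even, since the inner product is alternating modulo two. We have $a_2=e_2+1$ if $q$ is non-zero on the kernel, and $a_2=e_2$ otherwise.

Passing from $T$ to $T'$ cannot increase $\rho_p$. Moreover, the number of $T'$ of index $p^j$ is at most the number of sublattices of that index in $\Z^{\rho_p}$, which is the coefficient of $z^j$ in $\prod_{0\le i<\rho_p}(1-p^iz)^{-1}$. Setting $z=p^{1-m}$, we obtain
\begin{equation}
0\le B_p-b_p\le(1+p^{-e_p/2})\,\frac{u_p}{1-u_p},\qquad u_p=\frac{p^{1-e_p}}{p-1}.\label{Bp}
\end{equation}
All lattices below have $a_p\ge11$ for odd $p$. The odd primes then contribute a total factor between $0.9985$ and $1.0015$ to both $b$ and $B$. Including $p=2$ gives Table~\ref{local}.

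\begin{table}[ht]
\centering\small
\begin{tabular}{||l||c|c|c|c|c||}
\hline
 & $a=15$ & $a=13$ & $a=11$ & $a=9$ & $a=7$\\
\hline
$a_2\ge a$, odd & 0.998--1.002 & 0.998--1.003 & 0.998--1.004 & 0.997--1.010 & 0.993--1.038\\
$a_2\ge a$ & 0.994--1.006 & 0.990--1.010 & 0.982--1.018 & 0.966--1.035 & 0.934--1.073\\
\hline
\end{tabular}
\caption{Intervals containing both $b(T)$ and $B(T)$, from Eqs.~(\ref{bp}) and (\ref{Bp}).}
\label{local}
\end{table}

Now take $T=Q\oplus R$, where $Q$ is a left-moving root lattice of rank $r$ (possibly zero) and $R$ is $R_0$, $R_1$ or $R_S$. We claim that
\begin{equation}
a_2(Q\oplus R)\ \hbox{ is odd and at least }\ 15-r-\rho_2(Q).\label{a2}
\end{equation}
Indeed, $\Z^5\oplus C$ contains eight orthogonal vectors of odd norm. Their even combinations have an inner product of rank six modulo two, so $\rho_2(R)\le\rho_2(R_0)\le8$. Next choose constraint vectors $c_i\in C_i$ with $c_i\cdot f_i=1$. The vector $\eta=(0;s,\frac12(c_1+c_2+c_3))$ has integer products with $R_S$, and $2\eta\in R_0$. Thus $2\eta$ lies in the kernel modulo two. Since $q(2\eta)=-7$ is odd, Eq.~(\ref{a2}) follows.

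\section{Results}

\subsection{Prevalence of SUSY}

Our partition of the landscape is shown in Table~\ref{main}.

\begin{table}[ht]
\centering\small
\begin{tabular}{||l||c|c||c||}
\hline
SUSY class & fraction of all models & fraction of tachyon-free & Ref.~\cite{DLSW}\\
\hline
$\N{=}0$, tachyon-free & $0.15$--$0.46$ & $>1-3.1\times10^{-10}$ & $0.6848$\\
$\N{=}1$ & $216\cdot2^{-42}\approx4.91\times10^{-11}$ & $(1.0$--$3.1)\times10^{-10}$ & $0.3078$\\
$\N{=}2$ & $324\cdot2^{-63}\approx3.5\times10^{-17}$ & $(0.7$--$2.3)\times10^{-16}$ & $0.0074$\\
$\N{=}4$ & $54\cdot2^{-84}\approx2.8\times10^{-24}$ & $(0.6$--$1.8)\times10^{-23}$ & $0.000044$\\
\hline
\end{tabular}
\caption{The weighted rank-22 landscape. Ranges are rigorous bounds. The closed forms have relative error below $0.02\%$ for $\N{=}1$ and below $1\%$ for $\N{=}2,4$. The last column gives the tachyon-free fractions estimated in Ref.~\cite{DLSW} for a different ensemble.}
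\label{main}
\end{table}

Three features stand out.
\begin{itemize}
\item First, the absence of tachyons is common.
\item Second, SUSY accounts for only a few parts in $10^{10}$ of the tachyon-free models.
\item Third, each doubling of the number of supersymmetries costs a further factor of order $10^6$ to $10^7$.
\end{itemize}

We derive the supersymmetric entries of the second column here, and treat tachyons in Sect.~3.2. The mean of $\binom{\N}{j}$ is the sum of $M(T)/M(R_0)$ over all mutually integral sets of $j$ candidate gravitini, where $T$ is generated by the set together with $R_0$. If $[T:R_0]=I$, which is a power of two, then the odd primes cancel and
\begin{equation}
\frac{M(T)}{M(R_0)}=I^{-21}\,\frac{B_2(T)}{B_2(R_0)}.
\end{equation}
Since $e_2\ge14$, the last factor is within $0.9\%$ of one. For $T=R_S$, Eq.~(\ref{a2}) places it within $0.015\%$ of one. The $216$ single gravitini each have $I=4$, so $\langle\N\rangle\approx216\cdot4^{-21}$.

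Two gravitini $\gamma_w$ and $\gamma_{w'}$ have integer product only if $w\cdot w'=-1$. To find the index, note that $\Z^3/C_i\cong\Z_2\times\Z_2$, with the three coordinate axes giving the three non-zero classes. The class of $2\gamma_w$ is non-zero in all three triplets. There are two kinds of pairs.
\begin{itemize}
\item We may reverse two of the $f_i$, in $3$ ways. Then $\gamma_w-\gamma_{w'}$ has order two and is trivial in exactly one triplet. This gives $324$ pairs with $I=8$.
\item We may reverse one $f_i$ and replace the other two by orthogonal coordinate vectors, in $48$ ways. Then $\gamma_w-\gamma_{w'}$ has order four, and its double is trivial in exactly one triplet. This gives $5184$ pairs with $I=16$.
\end{itemize}

There are $216$ triples whose pairs are all of the first kind, and these have $I=16$. Any other triple contains a pair of the second kind, which generates $\Z_4\times\Z_4$ modulo $R_0$. The spinorial classes of this group are $\pm\gamma_w$, $\pm\gamma_{w'}$, $\pm(\gamma_w+2\gamma_{w'})$ and $\pm(\gamma_{w'}+2\gamma_w)$. The first four contain no third gravitino, because non-zero vectors of $C_i$ have norm at least three. The last four have norm at least $5/4$ in some triplet, whereas a gravitino has $1/4$. Thus these other triples have $I\ge32$. There are fewer than $10^5$ of them, so their relative contribution is below $0.03\%$.

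The entries of Table~\ref{main} now follow from
\begin{equation}
P_4=\tfrac14\big\langle\tbinom{\N}{3}\big\rangle,\qquad
P_2=\big\langle\tbinom{\N}{2}\big\rangle-6P_4,\qquad
P_1=\langle\N\rangle-2P_2-4P_4,
\end{equation}
where $P_\N$ is the probability of having $\N$ supersymmetries.

\subsection{Prevalence of tachyons}

The mean number of conjugate pairs of tachyons turns out to be about $1.3$. Since this exceeds one, we need higher moments to show that tachyon-free models are common. We set up the calculation so that it also covers the gauge groups of Sect.~3.4.

Let $T_0=Q\oplus R$, with $R=R_0$ or $R_1$, and put $m=22-r$ and $D=|\det T_0|$. Consider only primitive embeddings of $T_0$. Write $[Z]$ for the weighted sum of a quantity $Z$ over these, divided by $U(T_0)$. We seek a lower bound on $F$, the value of this sum for the indicator of having no tachyons.

Choose one vector from each pair $\pm t$ with $t^2=\frac12$ that is compatible with $R$. There are $\nu=18$ such vectors for $R_0$. For $R_1$ we also need $t\cdot w=0$, which leaves $\nu=6$ mutually orthogonal vectors. Let $Y$ count the tachyons $(x;v,t)$ with one of these $t$ and with $x\perp Q$. Let $Y'$ count the remaining tachyons, which are charged under $Q$ or have $t=0$, up to conjugation and the Weyl group of $Q$.

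We use an inequality of Bonferroni type~\cite{GS}. The polynomial $(1-Y)(4-Y)(5-Y)/20$ equals one at $Y=0$ and is non-positive at every positive integer. Expanding it in binomials gives
\begin{equation}
F\ \ge\ b(T_0)-[Y]+\tfrac7{10}\big[\tbinom Y2\big]-\tfrac3{10}\big[\tbinom Y3\big]-[Y'].\label{bonf}
\end{equation}

\paragraph{Independent tachyons.}
Take $k$ of the tachyons counted by $Y$, with linearly independent $x_i$. Their cosines $X_{ij}=\frac23\,x_i\cdot x_j$ form a positive-definite matrix with unit diagonal, and integrality requires $X_{ij}\in\frac23(t_i\cdot t_j+\Z)$. Together with $T_0$ they generate a lattice $T$ with $|\det T|=D\,(3/2)^k\det X$. Summing $U(T)/U(T_0)$ over all unordered configurations gives
\begin{gather}
S_k=\frac{\omega^k\kappa_k}{k!}\,\Sigma_k,\qquad
\Sigma_k=\sum_{t_1,\dots,t_k}\ \sum_{X>0}(\det X)^{(m-k-1)/2},\\
\omega=\frac{\sigma_m}{\sqrt D}\Big(\frac32\Big)^{(m-2)/2},\qquad
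\kappa_k=\Big(\frac23\Big)^{k(k-1)/2}\prod_{j=0}^{k-1}\frac{\sigma_{m-j}}{\sigma_m}.
\end{gather}
If $T$ is primitive then so is $T_0$. The contribution of these configurations to $[\binom Yk]$ therefore lies between $S_k\min b(T)$ and $S_k\max B(T)$.

Clearly $\Sigma_1=\nu$. For pairs, the allowed values of $|X_{12}|$ are $0,\frac23$ when $t_1\cdot t_2=0$; they are $\frac16,\frac12,\frac56$ when $t_1\cdot t_2=\pm\frac14$; and the only value is $\frac13$ when $t_1=t_2$. The corresponding sums of $(1-X_{12}^2)^j$ are
\begin{equation}
\phi_0=1+2\big(\tfrac59\big)^j,\qquad
\phi_1=\big(\tfrac{35}{36}\big)^j+\big(\tfrac34\big)^j+\big(\tfrac{11}{36}\big)^j,\qquad
\phi_2=2\big(\tfrac89\big)^j .
\end{equation}
Thus, with $j=(m-3)/2$,
\begin{equation}
\Sigma_2=18\,(13\phi_0+4\phi_1+\phi_2)\ \hbox{ for }R_0,\qquad
\Sigma_2=6\,(5\phi_0+\phi_2)\ \hbox{ for }R_1 .
\end{equation}
For $R_1$ there are $120$, $90$ and $6$ ordered triples with three, two and one distinct $t_i$. Listing the matrices $X$ in each case gives, with $j=(m-4)/2$,
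\begin{align}
\Sigma_3={}&120\Big(1+6\big(\tfrac59\big)^j+12\big(\tfrac19\big)^j+4\big(\tfrac7{27}\big)^j\Big)
+180\Big(\big(\tfrac89\big)^j+4\big(\tfrac49\big)^j+2\big(\tfrac8{27}\big)^j\Big)\nonumber\\
&+24\Big(\big(\tfrac{20}{27}\big)^j+\big(\tfrac{16}{27}\big)^j\Big).
\end{align}

For $R_0$ we need only $m=22$, and an upper bound suffices. Write $\det X=(1-X_{12}^2)(1-z_1^2-z_2^2)$, where $z_1=X_{13}$ and $z_2=(X_{23}-X_{12}X_{13})/\sqrt{1-X_{12}^2}$. Each $z_i$ in turn runs over an arithmetic progression with spacing at least $\frac23$. We bound $(1-z_1^2-z_2^2)^9$ by $e^{-9z_1^2-9z_2^2}$. By Poisson resummation, a Gaussian sum over a progression is largest when the progression contains zero. Hence
\begin{equation}
\Sigma_3\ \le\ 18^2\,(13\phi_0+4\phi_1+\phi_2)\Big|_{j=9}\ \Big(\sum_{n\in\Z}e^{-4n^2}\Big)^2\ <\ 5999 .
\end{equation}

\paragraph{Dependent tachyons.}
Two distinct tachyons counted by $Y$ cannot have $x_1=\pm x_2$. Otherwise $\Lambda$ would contain the non-zero vector $(0;0,t_1\mp t_2)$ with $(t_1\mp t_2)^2\le2$. This vector is not in $R$, contradicting primitivity.

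Suppose next that three of the $x_i$ are coplanar. Their cosines lie in $\frac16\Z$, so the addition formula makes the product of any two sines rational. The possible squared sines are $\frac1{36}\{36,35,32,27,20,11\}$, and no two of these differ by a square factor. Thus all three $|X_{ij}|$ are equal, and $\det X=0$ forces $|X_{ij}|=\frac12$. This cannot happen for $R_1$. For $R_0$, each such triple contains three pairs with $|X_{12}|=\frac12$, and each pair lies in at most one such triple. These pairs contribute $0.0151$ to $S_2$, so we account for all dependent triples by adding $0.0051$ to $S_3$.

\paragraph{The remaining tachyons.}
A tachyon counted by $Y'$ can be taken to carry a dominant weight $\lambda$ of $Q$. Equation~(\ref{mass}) then gives $[Y']\le S'\max B(T)$, where
\begin{equation}
S'=\frac{\sigma_m}{\sqrt D}\Big(\frac12+\sum_{\lambda\ne0}\Big\{\nu\big(\tfrac32-\lambda^2\big)_+^{(m-2)/2}+\big(1-\lambda^2\big)_+^{(m-2)/2}\Big\}\Big)
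\end{equation}
and $z_+=\max(z,0)$. The contributing norms $\lambda^2$ are $\frac12,\frac23,\frac23,\frac76,\frac76$ for $Q=A_2\oplus A_1$, and $\frac45,\frac45,\frac65,\frac65$ for $Q=A_4$.

\paragraph{Local factors.}
Adjoining a vector lowers $m$ by one and raises $d_p$ by at most one, so it lowers $a_p$ by at most two. This gives $a_p\ge11$ for odd $p$ in all three cases of Table~\ref{moments}.

The first tachyon counted by $Y$ does not lower $a_2$ at all. To see this, choose a coordinate vector $f$ with $f\cdot t=\pm\frac12$. Then $(0;0,2f)$ lies in the radical of $T_0/2T_0$ and has odd product with the tachyon, so $d_2$ drops by one. Writing $a=a_2(T_0)$, we thus have $a_2=a$ for $S_1$, $a_2\ge a-2$ for $S_2$ and $S'$, and $a_2\ge a-4$ for $S_3$. Equations~(\ref{a2}) and (\ref{bonf}) and Table~\ref{local} now give
\begin{align}
a\ge15:\quad F&\ge0.998-1.002\,S_1+0.7\,(0.990)\,S_2-0.3\,(1.018)\,S_3-1.010\,S',\nonumber\\
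a\ge11:\quad F&\ge0.998-1.004\,S_1+0.7\,(0.966)\,S_2-0.3\,(1.073)\,S_3-1.035\,S'.\label{F}
\end{align}
The values of these finite sums are collected in Table~\ref{moments}.

\begin{table}[ht]
\centering\small
\begin{tabular}{||c||c|c|c||}
\hline
$T_0$ & $R_0$ & $A_2\oplus A_1\oplus R_1$ & $A_4\oplus R_1$\\
\hline
$m$,\ \ $D$ & $22$,\ \ $2^{14}$ & $19$,\ \ $6\cdot2^{12}$ & $18$,\ \ $5\cdot2^{12}$\\
$a$ & $\ge15$ & $\ge11$ & $\ge11$\\
$\omega$ & 0.073050 & 0.177362 & 0.264803\\
$\kappa_2$,\ \ $\kappa_3$ & 1.2044,\ \ 1.7038 & 1.1128,\ \ 1.3382 & 1.0806,\ \ 1.2230\\
$\Sigma_2$,\ \ $\Sigma_3$ & 307.29,\ \ $<5999$ & 35.221,\ \ 207.88 & 35.691,\ \ 216.81\\
\hline
$S_1$ & 1.3149 & 1.0642 & 1.5888\\
$S_2$ & 0.9875 & 0.6165 & 1.3522\\
$S_3$ & $<0.670$ & 0.2587 & 0.8206\\
$S'$ & $<0.0007$ & $<0.0512$ & $<0.0124$\\
\hline
$F$ & $>0.159$ & $>0.20$ & $>0.039$\\
\hline
\end{tabular}
\caption{Tachyon moments and the bounds obtained from Eq.~(\ref{F}). For $R_0$, the entry $S_3$ includes the dependent triples.}
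\label{moments}
\end{table}

For $T_0=R_0$, the tachyon-free fraction is therefore at least $0.159/1.002>0.1586$. For an upper bound we use $(Y-2)(Y-3)/6=1-\frac23Y+\frac13\binom Y2$, which equals one at $Y=0$ and is non-negative on the integers. Allowing every non-primitive model to be tachyon-free, we find that the fraction is at most
\begin{equation}
1-\frac{\frac23(0.998)\,S_1-\frac13(1.010)\,S_2}{1.002}\ <\ 0.459 .
\end{equation}
Since supersymmetric models have no tachyons, dividing the fractions of Sect.~3.1 by these bounds completes Table~\ref{main}.

\subsection{Correlations between SUSY and gauge groups}

We next ask how a prescribed gauge group affects the chance of SUSY. Let $G$ be a simply-laced semisimple group with root lattice $Q$ of rank $r$. By a {\it model with gauge group $G$}\/ we mean a model together with a choice of root subsystem $Q$ to serve as its visible sector. A model offering $n_G$ such choices is thus counted $n_G$ times. For the groups in Table~\ref{gauge}, our results are
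\begin{align}
P({\rm SUSY}\,|\,G)&\approx216\cdot4^{\,r-21},\label{rank}\\
\langle n_G\rangle&\approx\frac{\sigma_{22}\cdots\sigma_{23-r}}{2^{7r}\,|\Aut Q|}\,(\det Q)^{(21-r)/2}.\label{nG}
\end{align}
These averages include the tachyonic models. The relative errors are below $2\%$, except for $E_7$ and $E_8$, where they are below $5\%$.

\begin{table}[ht]
\centering\small
\begin{tabular}{||c||c|c||c||}
\hline
$G$ & $\langle n_G\rangle$, all models & $\langle n_G\rangle$, SUSY models & $P({\rm SUSY}\,|\,G)$\\
\hline
$SU(2)$ & $0.65$ & $2.6$ & $2.0\times10^{-10}$\\
$SU(3)$ & $8.2\times10^{-3}$ & $0.13$ & $7.9\times10^{-10}$\\
$SU(3)\times SU(2)$ & $4.9\times10^{-3}$ & $0.31$ & $3.1\times10^{-9}$\\
$SU(4)$ & $6.4\times10^{-5}$ & $4.1\times10^{-3}$ & $3.1\times10^{-9}$\\
$SU(5)$ & $2.9\times10^{-7}$ & $7.5\times10^{-5}$ & $1.3\times10^{-8}$\\
$SO(8)$ & $9.2\times10^{-9}$ & $2.4\times10^{-6}$ & $1.3\times10^{-8}$\\
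$SO(10)$ & $1.6\times10^{-11}$ & $1.6\times10^{-8}$ & $5.0\times10^{-8}$\\
$E_6$ & $6.4\times10^{-16}$ & $2.6\times10^{-12}$ & $2.0\times10^{-7}$\\
$E_7$ & $2.3\times10^{-20}$ & $3.7\times10^{-16}$ & $8.0\times10^{-7}$\\
$E_8$ & $3.3\times10^{-26}$ & $2.2\times10^{-21}$ & $3.2\times10^{-6}$\\
\hline
\end{tabular}
\caption{Mean numbers of subgroups of each type, and the probability of SUSY given the gauge group.}
\label{gauge}
\end{table}

To derive these results, note that $\langle n_G\rangle=M(Q\oplus R_0)/(|\Aut Q|\,M(R_0))$. Replacing $M$ by $U$ gives Eq.~(\ref{nG}). Likewise, given $G$, the mean number of gravitini is
\begin{equation}
216\,\frac{M(Q\oplus R_S)}{M(Q\oplus R_0)}=216\cdot4^{\,r-21}\,\frac{B_2(Q\oplus R_S)}{B_2(Q\oplus R_0)}.
\end{equation}
This exceeds $P({\rm SUSY}\,|\,G)$ by at most the mean of $\binom\N2$. By the count of pairs in Sect.~3.1, that is a relative correction below $10^{-3}$. The stated errors follow from Eq.~(\ref{a2}) and Table~\ref{local}, since $r+\rho_2(Q)$ equals $8$ for $E_7$ and $E_8$ and is at most $6$ otherwise. Finally, by Bayes' rule, restricting to SUSY models multiplies $\langle n_G\rangle$ by $4^r$ to the same accuracy.

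We draw the following conclusions.
\begin{itemize}
\item To this accuracy, the probability of SUSY depends on $G$ only through its rank, and quadruples with each unit of rank. This gives an analytic form to the trend with rank observed in Ref.~\cite{DLSW}.
\item At equal rank, $SU(5)$ subgroups are more common than $SO(8)$ subgroups, and small groups are far more common than large ones. Both trends agree with Ref.~\cite{DLSW}.
\item Since $\langle n_{SU(2)}\rangle<\frac23$, more than a third of the landscape has no left-moving roots at all.
\end{itemize}

\subsection{Are SUSY GUTs natural?}

Large gauge groups make tachyons harder to avoid, so one might expect SUSY to take over once tachyons are excluded. Indeed, Ref.~\cite{DLSW} finds that $54.7\%$ of the tachyon-free models with an $SU(5)$ factor are supersymmetric. In our ensemble, however,
\begin{align}
3.1\times10^{-9}&<P\big({\rm SUSY}\,|\,SU(3)\times SU(2),\ \hbox{no tachyons}\big)<1.6\times10^{-4},\nonumber\\
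1.2\times10^{-8}&<P\big({\rm SUSY}\,|\,SU(5),\ \hbox{no tachyons}\big)<1.6\times10^{-3}.\label{gut}
\end{align}

The lower bounds follow from Sect.~3.3, since removing tachyonic models removes no supersymmetric ones. For the upper bounds, we measure weights in units of $U(Q\oplus R_0)$. The supersymmetric models have weight at most $1.004\cdot216\cdot4^{1-m}$. Now consider the models in which $Q\oplus R_1$ is primitive. They have no gravitini, and the $27$ choices of $R_1$ give disjoint sets. Their tachyon-free members have total weight $27\cdot2^{1-m}F$. The ratio of these two weights is at most $8.04\cdot2^{1-m}/F$, and the last two columns of Table~\ref{moments} give Eq.~(\ref{gut}).

These bounds have two consequences.
\begin{itemize}
\item Among tachyon-free $SU(5)$ models, the non-supersymmetric ones outweigh the supersymmetric ones by more than $600$ to one.
\item In Ref.~\cite{DLSW}, a group is said to favor SUSY if it raises the supersymmetric fraction above its value on the whole tachyon-free landscape. In this sense the Standard-Model group $SU(3)\times SU(2)$ {\it does}\/ favor SUSY, by a factor of at least ten.
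\end{itemize}
Thus the preference for either a non-supersymmetric Standard Model or an $SU(5)$ SUSY GUT does not extend to this ensemble. Both gauge groups make SUSY more likely, and it remains rare for both.

\section{Discussion}

We have determined the prevalence of SUSY on an entire heterotic landscape without generating a single model. The reason for its rarity is simple. The weight of the left-moving lattices grows as the power $21/2$ of their determinant, and a gravitino divides that determinant by $16$. The $216$ ways of choosing the gravitino do little to offset the resulting factor $4^{-21}$. Prescribing a gauge group of rank $r$ leaves only $22-r$ free directions, which lowers the exponent by $r$.

This mechanism is not special to the triplet supercurrent. Take any lattice supercurrent whose constraint vectors span $\R^9$, as they must in a chiral model~\cite{Beye}, and build $R_0$ from it as before. Since $D_5\subset R_0$, we have $\rho_p\le10$ and hence $e_p\ge12$ for every $p$. A gravitino never lies in $R_0$, so $R_0$ is not primitive in a supersymmetric model. Equation~(\ref{Bp}) then gives
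\begin{equation}
P({\rm SUSY})\ \le\ 1-\frac{b(R_0)}{B(R_0)}\ \le\ \sum_p\frac{B_p-b_p}{b_p}\ <\ 6\times10^{-4}
\end{equation}
for every such supercurrent, with tachyonic models included.

Some of our results do not depend on the weighting. For the triplet supercurrent, Eq.~(\ref{mass}) gives $U(R_0)\approx5.75\times10^{27}$. Two models in which $R_0$ is primitive can be related by a right-moving rotation only if that rotation preserves $R_0$. Apart from the Weyl group of $D_5$ and an overall sign, which act trivially on models, such rotations are the $48^3\cdot3!=663552$ signed permutations preserving the triplets. No model has weight above one, so there are at least
\begin{equation}
\frac{0.998\,U(R_0)}{663552}>8.6\times10^{21},\qquad
\frac{0.159\,U(R_0)}{663552}>1.3\times10^{21}
\end{equation}
inequivalent models, and inequivalent tachyon-free non-supersymmetric models, respectively. This supplies a lower bound of the kind sought in Ref.~\cite{Big}. It also shows that a sample of $10^7$ models covers about one part in $10^{15}$ of this landscape, or less.

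The limitations of our study should be stated as well. The main one is that our fractions are weighted, and the weight suppresses models with large symmetry groups. We can say how far this would have to go in order to matter. Include the right-moving signed permutations in the symmetry group of a model. The total weight of the supersymmetric classes is then $P({\rm SUSY})\,M(R_0)/663552<4.3\times10^{11}$. Hence fewer than $4.3\times10^{11}K$ inequivalent supersymmetric models have at most $K$ symmetries. An unweighted fraction near $30\%$ would require most supersymmetric models to have more than $10^8$ symmetries each. We have not excluded this, and we make no claim about the fraction of distinct massless spectra. In particular, our results do not contradict the sample statistics of Ref.~\cite{DLSW}.

Moreover, our three moments are not enough to bound the tachyon-free fraction for $SO(10)$ or the exceptional groups. For these groups, Table~\ref{gauge} gives only a lower bound on the probability of SUSY among tachyon-free models. Finally, our models have rank $22$, and we test their stability only at tree level. Dilaton tadpoles and moduli stabilization are not taken into account.

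The method does apply to any further requirement that can be expressed through a few lattice vectors. Massless quarks, leptons and Higgs fields are of this type, and their correlations with SUSY can be approached in the same way.

\end{document}
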